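\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T^2}
\newcommand{\E}{\mathbb E}
\newcommand{\pa}{\partial}
\newcommand{\mf}{\mathcal F}
\newcommand{\mh}{\mathcal H}
\newcommand{\ms}{\mathcal S}
\newcommand{\mr}{\mathcal R}
\newcommand{\mt}{\mathcal T}
\newcommand{\mU}{\mathcal U}
\newcommand{\mx}{\mathcal X}
\newcommand{\av}[1]{\left\langle #1\right\rangle_{\mathbb S}}
\newcommand{\sumi}{\frac1N\sum_{i=1}^N}

\title[Beyond the monokinetic closure]{Beyond the monokinetic closure: Gaussian velocities and a Coulomb logarithm for planar point charges}
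\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\allowdisplaybreaks

\begin{abstract}
We consider $N$ repulsive Coulomb point charges on the two-dimensional torus, started from independent positions and monokinetic velocities, without cutoff or noise. As long as the pressureless Euler limit is smooth, we prove that the local velocity distribution is asymptotically Gaussian, with a temperature tensor of order $\log N/N$. We compute the resulting stress and the first correction to the macroscopic equations, up to an error $O(\log\log N/N)$. The proof modulates the energy around a random approximate solution which carries the fluctuations almost down to the interparticle distance.
\end{abstract}

\maketitle

\section{Introduction}

We study the following system of $N$ particles on the torus $\T=\R^2/\mathbb Z^2$:
\begin{equation}\label{par}
\begin{aligned}
\dot x_i&=v_i,\qquad i=1,\dots,N,\\
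\dot v_i&=-\gamma v_i-\nabla V(x_i)-\frac1N\sum_{j\ne i}\nabla W(x_i-x_j)+\frac1N\sum_{j=1}^N\psi(x_i-x_j)(v_j-v_i).
\end{aligned}
\end{equation}
Here $W$ is the Coulomb potential,
\[
-\Delta W=\delta_0-1,\qquad \int_{\T}W\,dx=0,
\]
so that $W(x)+\frac1{2\pi}\log|x|$ is smooth near the origin. The damping $\gamma\ge0$ is a constant. The external potential $V$ and the communication weight $\psi$ are smooth, and $\psi$ is even and nonnegative. The Hamiltonian case $\gamma=0$, $\psi=0$ is included. The initial data are
\begin{equation}\label{data}
x_i(0)=y_i,\qquad v_i(0)=u_0(y_i),\qquad y_1,\dots,y_N\ \text{ independent with density }\rho_0 .
\end{equation}
The total energy is nonincreasing, and $W$ is bounded below and tends to $+\infty$ at the origin. Hence \eqref{par}--\eqref{data} almost surely has a unique global solution.

As $N\to\infty$ the particles are described by the pressureless Euler system
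\begin{equation}\label{euler}
\begin{aligned}
&\pa_t\rho+\nabla\cdot(\rho u)=0,\\
&\pa_tu+u\cdot\nabla u=-\gamma u-\nabla V-\nabla W\star\rho+\psi\star(\rho u)-u\,\psi\star\rho .
\end{aligned}
\end{equation}
Our goal is to determine the velocity distribution and the stress tensor which this description sets to zero.

\subsection{Mean-field limits and their corrections}
For smooth forces the mean-field limit and its Gaussian fluctuations are classical \cite{BH,Do}. The next term is of order $1/N$ and is related to the Lenard--Balescu operator, see \cite{PPS,Du,DS}.

For Coulomb and Riesz forces, the limit towards pressureless Euler equations was proved by Duerinckx and Serfaty \cite[Appendix]{Se} with the modulated energy method. Carrillo and Choi \cite{CC} included damping, confinement and alignment. The underlying functional inequalities are now known with optimal additive errors \cite{LS,RS}; see the survey \cite{Ro}. For \eqref{par}--\eqref{data} they bound the mean square of $v_i-u(x_i)$ by $C\log N/N$. They do not identify the asymptotic value of this quantity, or its effect on the flow.

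For initial data with a regular density in phase space, singular forces are treated by duality in \cite{BDJ}. Duerinckx and Jabin \cite{DJ} reach the planar Coulomb force and obtain the central limit theorem. He and Lin \cite{HL1,HL2} derive the three-dimensional Vlasov--Poisson equation on a short time interval. These results do not apply to the singular initial law \eqref{data}, and they stop at or before the scale $N^{-1/2}$.

\subsection{Local balance laws and the closure problem}
We introduce the empirical density, relative momentum and pressure tensor
\[
\rho^N=\sumi\delta_{x_i},\qquad p^N=\sumi\big(v_i-u(x_i)\big)\delta_{x_i},\qquad P^N=\sumi\big(v_i-u(x_i)\big)^{\otimes2}\delta_{x_i}.
\]
For a vector field $\varphi$ and a signed measure $\nu$ we set
\[
B(\varphi;\nu)=\frac12\iint_{x\ne y}\big(\varphi(x)-\varphi(y)\big)\cdot\nabla W(x-y)\,\nu(dx)\,\nu(dy).
\]
The balance laws for mass and momentum show that $(r,w)=(\rho^N-\rho,\,p^N/\rho)$ solves the linearized Euler system
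\begin{equation}\label{lin}
\begin{aligned}
&\pa_tr+\nabla\cdot(ru+\rho w)=0,\\
&\pa_tw+u\cdot\nabla w+(\nabla u+\lambda)w=-\nabla W\star r+\psi\star(ru+\rho w)-u\,\psi\star r+g,
\end{aligned}
\end{equation}
where $\lambda=\gamma+\psi\star\rho$ and $(\nabla u)_{ab}=\pa_bu_a$. Up to a regular alignment term, $\rho g$ is the distribution $\ms^N$ given by
\begin{equation}\label{stress}
\langle\ms^N,\varphi\rangle=\int_{\T}\nabla\varphi:dP^N-B(\varphi;\rho^N-\rho),
\end{equation}
see Lemma \ref{lem_duh}. Thus $-\ms^N$ is the divergence of the microscopic stress, kinetic and electric.

This stress is not determined by the density and the momentum, and the monokinetic ansatz discards it. The lack of a closure beyond that ansatz is pointed out in \cite[Section 1.2]{CC}; see also \cite{CCT} for the closure problem in alignment dynamics. Physically, a cold plasma with uncorrelated positions is known to warm up within a plasma period. This is called disorder-induced heating \cite{Mu}.

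\subsection{Purpose, tools and main novelties}
We compute $P^N$ and $\ms^N$ at their leading order
\[
\kappa=\kappa_N:=\frac{\log N}{4\pi N}.
\]
The difficulty is that the system is strongly coupled at the interparticle distance $N^{-1/2}$. Neighbouring particles rearrange in a time of order one, so there is no expansion of the trajectories at that scale.

We use instead the fact that the excess energy of independent positions is spread evenly over the dyadic scales between $N^{-1/2}$ and $1$. We evolve all initial fluctuations of wavelength larger than $N^{-1/2}(\log N)^2$ by \eqref{lin}, and add them to $(\rho,u)$. The result is a random approximate solution of \eqref{euler} whose velocity is Lipschitz uniformly in $N$. The modulated energy relative to it is only $O(\log\log N/N)$, and this controls the strongly coupled scales without describing them. The remaining scales are computed by geometric optics.

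The modulated energy is that of \cite{Se,CC}. The use of correctors in it is familiar from quasineutral limits \cite{Ma,HI}. The transport of quadratic quantities along rays is the principle behind rapid distortion theory \cite{BP} and H-measures \cite{Ta,Ge}. The new step is to take the sampling noise itself as the corrector, and to do so almost down to the microscopic scale.

\subsection{Main results and plan of the paper}
We work on an arbitrary interval on which the limit is smooth.

\begin{definition}\label{def_sol}
A smooth solution on $[0,T]$ is a solution $(\rho,u)\in C^\infty([0,T]\times\T)$ of \eqref{euler} with data $(\rho_0,u_0)$, where $\rho_0$ is a positive probability density.
\end{definition}

Given such a solution, let $\sigma(t,x,\xi)\in\R$ and $\beta(t,x,\xi)\in\R^2$, for $\xi\in\R^2\setminus\{0\}$, solve
\begin{equation}\label{rays}
\begin{gathered}
D\sigma=-\xi\cdot\beta,\qquad D\beta=-(\nabla u+\lambda)\beta+\rho\,\sigma\,\frac{\xi}{|\xi|^2},\qquad(\sigma,\beta)|_{t=0}=(1,0),\\
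D:=\pa_t+u\cdot\nabla_x-\big((\nabla u)^{\mathsf T}\xi\big)\cdot\nabla_\xi .
\end{gathered}
\end{equation}
These are linear ordinary differential equations along rays. Their solutions $\sigma$ and $\beta$ are smooth, and homogeneous in $\xi$ of degrees $0$ and $-1$. Writing $\av{\cdot}$ for the average over $|\xi|=1$, we define
\begin{equation}\label{closure}
P=\av{\beta\otimes\beta},\qquad \Pi=P+\rho\av{\sigma^2\big(\tfrac12 I-\xi\otimes\xi\big)} .
\end{equation}

In the three theorems below, $(\rho,u)$ is a smooth solution on $[0,T]$, the particles solve \eqref{par}--\eqref{data}, and $N$ is large. The first theorem replaces the monokinetic ansatz by a Gaussian law. We denote by $d_2$ the quadratic Wasserstein distance on $\T\times\R^2$.

\begin{theorem}\label{thm1}
Let $G_t(x,dc)$ be the centred, possibly degenerate, Gaussian law on $\R^2$ with covariance $P(t,x)/\rho(t,x)$. For every $t\in[0,T]$,
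\[
\lim_{N\to\infty}\E\,d_2^2\Big(\sumi\delta_{(x_i(t),\ \kappa^{-1/2}(v_i(t)-u(t,x_i(t))))}\,,\ \rho(t,x)\,dx\,G_t(x,dc)\Big)=0 .
\]
\end{theorem}

The second theorem closes the balance laws.

\begin{theorem}\label{thm2}
For every smooth matrix field $\Xi$, every smooth vector field $\varphi$ and every $t\in[0,T]$,
\[
\E\Big|\int_{\T}\Xi:dP^N-\kappa\int_{\T}\Xi:P\,dx\Big|+\E\Big|\langle\ms^N,\varphi\rangle-\kappa\int_{\T}\nabla\varphi:\Pi\,dx\Big|\le C\,\frac{\log\log N}{N}.
\]
The constant $C$ is independent of $N$ and $t$. It depends on $\Xi$ and $\varphi$ through finitely many derivatives.
\end{theorem}

The third theorem gives the first correction to the mean-field limit.

\begin{theorem}\label{thm3}
Let $(r^N,w^N)$ solve \eqref{lin} with $g=0$ and data $(\rho^N(0)-\rho_0,0)$. Let $(\rho_1,u_1)$ solve \eqref{lin} with $g=-\rho^{-1}\nabla\cdot\Pi$ and zero data. For all smooth $\chi$ and $\varphi$, uniformly in $t\in[0,T]$,
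\begin{equation}\label{exp1}
\E\big|\langle\rho^N-\rho-r^N-\kappa\rho_1,\chi\rangle\big|+\E\big|\langle p^N-\rho w^N-\kappa\rho u_1,\varphi\rangle\big|\le C\,\frac{\log\log N}{N}.
\end{equation}
Moreover, for every $t\in[0,T]$ and every smooth $\Psi(x,v)$ with bounded derivatives,
\begin{equation}\label{exp2}
\E\,\Psi(x_1(t),v_1(t))=\int_{\T}\Psi\rho\,dx+\kappa\int_{\T}\Big(\Psi\rho_1+\nabla_v\Psi\cdot\rho u_1+\frac12\nabla_v^2\Psi:P\Big)dx+o(\kappa),
\end{equation}
where $\Psi$ and its derivatives are evaluated at $(x,u(t,x))$ in the integrals.
\end{theorem}

The pair $(r^N,w^N)$ is an average of $N$ independent centred distributions, so \eqref{exp1} contains the central limit theorem. The mean fields $(\rho+\kappa\rho_1,u+\kappa u_1)$ solve, up to $O(\kappa^2)$, the Euler system with momentum flux $\rho u\otimes u+\kappa\Pi$. The logarithm arises from equal contributions of all scales, like the Coulomb logarithm of Landau's collision theory \cite{La}. Here, however, it is carried by plasma oscillations and not by binary collisions.

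\begin{remark}[Pressure, viscosity and memory]
A Taylor expansion of \eqref{rays} shows that both $P$ and $\Pi$ equal $\frac12t^2\rho_0^2I+O(t^3)$. In particular the known bound $C\log N/N$ on the modulated kinetic energy is attained for every smooth solution. Now let $\gamma=0$, $V=0$ and $\psi=0$. For the state at rest, $\rho=1$ and $u=0$, we have $P=\Pi=\frac12(\sin^2t)I$. Hence the stress is not a function of the current macroscopic state. For a shear flow, $\rho=1$ and $u=(U(x_2),0)$, the expansion gives
\[
\Pi=\tfrac12t^2I-\tfrac13t^3\big(\nabla u+(\nabla u)^{\mathsf T}\big)+O(t^4),
\]
so a stress of viscous type appears in a Hamiltonian system.
\end{remark}

\begin{remark}[Scope]
The results are two-dimensional. In dimension $d\ge3$ the sum over scales is dominated by the interparticle distance, and our method does not identify the stress. We also say nothing after the breakdown of \eqref{euler}, or about the three-dimensional Vlasov--Poisson limit beyond the time interval of \cite{HL1,HL2}.
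\end{remark}

Section \ref{sec2} gives a stability estimate around approximate solutions of \eqref{euler}. Section \ref{sec3} studies the linearized system with the sampling noise as initial datum. The theorems are proved in Section \ref{sec4}. Appendix \ref{app} proves the inequalities we need for the modulated potential energy.

\section{Modulated energy around approximate solutions}\label{sec2}

Fix $M=1+\sup_{[0,T]}(\|\rho\|_{L^\infty}+\|u\|_{W^{1,\infty}})$. Throughout, $C$ denotes constants independent of $N$ and of the times in $[0,T]$. For distinct points $x_1,\dots,x_N$ and a real function $\mu$ with $\int\mu=1$, we set
\[
F(\rho^N|\mu)=\frac12\iint_{x\ne y}W(x-y)\,(\rho^N-\mu)(dx)\,(\rho^N-\mu)(dy).
\]
The next lemma is known in the whole space \cite{LS,Se,RS}. Its periodic version is proved in Appendix \ref{app}.

\begin{lemma}\label{lem_F}
There are $C_0$ and $C$, depending only on $M$, with the following property. If $\|\mu\|_{L^\infty}\le M$, then
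\[
\mf(\rho^N|\mu):=F(\rho^N|\mu)+\frac\kappa2+\frac{C_0}N\ge\frac1N,
\]
and for every smooth vector field $\varphi$,
\begin{equation}\label{Fbounds}
\|\nabla W\star(\rho^N-\mu)\|_{L^1}\le C\mf^{1/2},\qquad|B(\varphi;\rho^N-\mu)|\le C\|\nabla\varphi\|_{L^\infty}\mf .
\end{equation}
\end{lemma}

Since $\rho^N-\mu=-\Delta W\star(\rho^N-\mu)$, the first bound gives
\begin{equation}\label{lip}
\Big|\int_{\T}\chi\,d(\rho^N-\mu)\Big|\le C\|\nabla\chi\|_{L^\infty}\mf^{1/2}.
\end{equation}
For a velocity field $U$ the modulated energy is
\[
\mh(t|\mu,U)=\frac1{2N}\sum_{i=1}^N|v_i-U(x_i)|^2+\mf(\rho^N|\mu).
\]

\begin{proposition}\label{prop_stab}
Let $(\mu,U)$ be smooth on $[0,T]\times\T$, with $\int\mu=1$ and $\|\mu\|_{L^\infty}+\|U\|_{W^{1,\infty}}\le M$. Suppose that
\[
\begin{aligned}
&\pa_t\mu+\nabla\cdot(\mu U)=\nabla\cdot g_1,\\
&\pa_tU+U\cdot\nabla U=-\gamma U-\nabla V-\nabla W\star\mu+\psi\star(\mu U)-U\,\psi\star\mu+g_2 .
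\end{aligned}
\]
Then every solution of \eqref{par} satisfies
\[
\sup_{[0,T]}\mh(t|\mu,U)\le C\mh(0|\mu,U)+C\sup_{[0,T]}\big(\|g_1\|_{L^\infty}^2+\|g_2\|_{L^\infty}^2\big).
\]
\end{proposition}

\begin{proof}
Set $\nu=\rho^N-\mu$, $h=W\star\nu$, $h_i=h-\frac1NW(\cdot-x_i)$ and $c_i=v_i-U(x_i)$. Subtracting the two velocity equations gives
\[
\begin{aligned}
\dot c_i={}&-\gamma c_i-\nabla U(x_i)c_i-\nabla h_i(x_i)-g_2(x_i)\\
&+\frac1N\sum_{j=1}^N\psi(x_i-x_j)(c_j-c_i)+\int_{\T}\psi(x_i-y)\big(U(y)-U(x_i)\big)\,\nu(dy).
\end{aligned}
\]
By \eqref{lip}, the last integral is bounded by $C\mf^{1/2}$. Since $\nabla W$ is odd,
\begin{equation}\label{Bform}
B(\varphi;\nu)=\sumi\varphi(x_i)\cdot\nabla h_i(x_i)-\int_{\T}\varphi\cdot\nabla h\,\mu\,dx .
\end{equation}
Therefore
\[
\frac{dF}{dt}=\sumi v_i\cdot\nabla h_i(x_i)-\int_{\T}h\,\pa_t\mu\,dx=\sumi c_i\cdot\nabla h_i(x_i)+B(U;\nu)+\int_{\T}\nabla h\cdot g_1\,dx .
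\]
The terms $c_i\cdot\nabla h_i(x_i)$ cancel in $d\mh/dt$. By \eqref{Fbounds} and the Cauchy--Schwarz inequality,
\[
\frac{d\mh}{dt}\le C\mh+C\big(\|g_1\|_{L^\infty}+\|g_2\|_{L^\infty}\big)\mh^{1/2},
\]
and Gr\"onwall's lemma concludes the proof.
\end{proof}

We first apply this to the exact solution. For a kernel $q\in L^2(\T\times\T)$, let
\[
\tilde q(y,y')=q(y,y')-\int q(y,a)\rho_0(a)\,da-\int q(a,y')\rho_0(a)\,da+\iint q\,\rho_0\otimes\rho_0 .
\]
The variables $\tilde q(y_i,y_j)$ with $i\ne j$ are centred, and they are orthogonal for different pairs $\{i,j\}$. Hence
\begin{equation}\label{ustat}
\E\Big|\frac1{N^2}\sum_{i\ne j}\tilde q(y_i,y_j)\Big|^2\le\frac{C}{N^2}\|q\|_{L^2}^2 .
\end{equation}
Let $X_t$ denote the flow of $u$.

\begin{lemma}\label{lem_H}
Let $H_N=\sup_{[0,T]}\mh(t|\rho,u)$. Then
\[
\E\,F(\rho^N(0)|\rho_0)^2\le\frac C{N^2},\qquad\E H_N^2\le C\kappa^2,\qquad\sumi|x_i(t)-X_t(y_i)|^2\le CH_N .
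\]
\end{lemma}

\begin{proof}
Since $W\star\rho_0$ is bounded, $F(\rho^N(0)|\rho_0)=\frac1{2N^2}\sum_{i\ne j}\tilde q(y_i,y_j)+O(1/N)$ with $q(y,y')=W(y-y')$. This kernel is in $L^2$, so \eqref{ustat} gives the first bound. The second follows from Proposition \ref{prop_stab} with $g_1=g_2=0$. For the third, Gr\"onwall's lemma gives $|x_i(t)-X_t(y_i)|\le C\int_0^t|v_i-u(x_i)|\,ds$.
\end{proof}

\section{The linearized system with random data}\label{sec3}

\subsection{Propagators}
For $s\in\R$ let $\mx^s=H^{s-1}(\T)\times H^s(\T;\R^2)$. The transport part of \eqref{lin} is solved by composition and push-forward with a smooth flow, and these are bounded on every Sobolev space. All the other terms are bounded operators on $\mx^s$. Thus \eqref{lin} with $g=0$ has a propagator $\mU_{t,\tau}$, bounded on each $\mx^s$ uniformly for $0\le\tau\le t\le T$. Duhamel's formula holds for solutions with a source in any of these spaces.

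We say that an operator has \emph{order} $m$ if it is bounded from $H^{s+m}$ to $H^s$ for every $s\in\R$. For families of operators, the bounds are understood to be uniform. Orders add under composition, and the transpose $L^*$ has the same order as $L$. Set
\[
J(r,w)=(w,-\nabla W\star r),\qquad A_tr_0=J\,\mU_{t,0}(r_0,0),\qquad R_{t,\tau}g=J\,\mU_{t,\tau}\big(0,g/\rho(\tau)\big).
\]
Then $A_t$ has order $-1$, while $\pa_tA_t$ and $R_{t,\tau}$ have order $0$.

Let $e_k(x)=e^{ik\cdot x}$ for $k\in2\pi\mathbb Z^2$. An operator $L$ of order $-2$ has a kernel $q_L\in L^2$, because
\begin{equation}\label{HS}
\|q_L\|_{L^2}^2=\sum_k\|Le_k\|_{L^2}^2\le C\sum_k(1+|k|)^{-4}\le C .
\end{equation}
We denote by $Q$ the Fourier projection onto $|k|\le K$, where
\[
K=\frac{\sqrt N}{(\log N)^2},
\]
and we write $\nu_0=\rho^N(0)-\rho_0$. The corrector is the smooth random field
\begin{equation}\label{corrector}
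(r,w)(t)=\mU_{t,0}(Q\nu_0,0),\qquad E=-\nabla W\star r,\qquad z=(w,E)=A_tQ\nu_0 .
\end{equation}

\subsection{Concentration estimates}

\begin{lemma}\label{lem_sup}
Let $L_t$ have order $-1$ and let $\pa_tL_t$ have order $0$. Then the kernel of $L_tQ$ is bounded by $CK\sqrt{\log N}$, and $\|L_tQ\nu_0\|_{W^{1,\infty}}\le CN$. With probability at least $1-N^{-10}$,
\[
\sup_{[0,T]}\|L_tQ\nu_0\|_{L^\infty}\le C\frac{\log N}{\sqrt N},\qquad\sup_{[0,T]}\|\nabla L_tQ\nu_0\|_{L^\infty}\le\frac C{(\log N)^{3/2}} .
\]
\end{lemma}

\begin{proof}
We use the inequality $\|f\|_{L^\infty}^2\le C\|f\|_{L^2}\|f\|_{H^2}$. If $f_n$ has frequencies in $2^n\le1+|k|<2^{n+1}$, it gives
\[
\|L_tf_n\|_{L^\infty}\le C\|f_n\|_{L^2},\qquad\|\nabla L_tf_n\|_{L^\infty}\le C2^n\|f_n\|_{L^2}.
\]
Summing over $n$ and using duality, we find that the kernel $\Gamma_t(x,y)$ of $L_tQ$ satisfies
\[
\|\Gamma_t(x,\cdot)\|_{L^2}\le C\sqrt{\log N},\qquad\|\nabla_x\Gamma_t(x,\cdot)\|_{L^2}\le CK .
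\]
Let $f$ be a component of $\Gamma_t(x,\cdot)$ or of $\nabla_x\Gamma_t(x,\cdot)$. Its frequencies lie in $|k|\le K$, so $\|f\|_{L^\infty}\le CK\|f\|_{L^2}$. This proves the deterministic bounds.

By Bernstein's inequality, with probability at least $1-N^{-20}$,
\[
\Big|\int f\,d\nu_0\Big|\le C\Big(\|f\|_{L^2}\sqrt{\frac{\log N}N}+\|f\|_{L^\infty}\frac{\log N}N\Big)\le C\|f\|_{L^2}\sqrt{\frac{\log N}N}.
\]
This is the desired estimate at a fixed point $(t,x)$. Since $\|Q\nu_0\|_{H^3}\le CK^4$, the function $L_tQ\nu_0$ and its gradient are Lipschitz in $(t,x)$ with constant $CN^2$. A union bound over a grid of mesh $N^{-3}$ completes the proof.
\end{proof}

\begin{lemma}\label{lem_quad}
If $L$ is a real scalar operator of order $-2$, then
\[
\operatorname{Var}\,\langle Q\nu_0,LQ\nu_0\rangle+\E\big|\langle(1-Q)\nu_0,LQ\nu_0\rangle\big|^2\le\frac C{N^2}.
\]
\end{lemma}

\begin{proof}
Both quantities have the form
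\[
\iint q\,d\nu_0\,d\nu_0=\frac1{N^2}\sum_{i\ne j}\tilde q(y_i,y_j)+\frac1{N^2}\sum_{i=1}^N\tilde q(y_i,y_i),
\]
where $q$ is the smooth kernel of $QLQ$ or of $(1-Q)LQ$. By \eqref{HS} and \eqref{ustat}, the first sum has mean square at most $CN^{-2}$. In the second sum, $y\mapsto\tilde q(y,y)-q(y,y)$ is bounded in $L^2$.

For $QLQ$ we have $|q(y,y)|\le C\|Q\delta_y\|_{H^{-1}}^2\le C\log N$. The second sum then has variance at most $CN^{-3}(\log N)^2$. For $(1-Q)LQ$ we have
\[
|q(y,y)|\le C\|(1-Q)\delta_y\|_{H^{-2}}\|Q\delta_y\|_{L^2}\le CK^{-1}K=C.
\]
The second sum then has mean square at most $CN^{-2}$.
\end{proof}

\subsection{Geometric optics and the covariance}
Let $Y_t=X_t^{-1}$ and $\Lambda=(\nabla Y_t)^{\mathsf T}$. The continuity equation gives
\begin{equation}\label{jac}
\rho=(\rho_0\circ Y_t)\det\Lambda .
\end{equation}
We set $\zeta=(\beta,\rho\sigma\xi/|\xi|^2)\in\R^4$, which is homogeneous of degree $-1$ in $\xi$.

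\begin{lemma}\label{lem_wkb}
Let $a\in C^\infty(\T)$ and $b=(a/\rho_0)\circ Y_t$. For $k\ne0$,
\[
\big\|A_t(ae_k)+i\,b\,\zeta(t,\cdot,\Lambda k)\,e_k\circ Y_t\big\|_{L^2}\le C_a|k|^{-2}.
\]
\end{lemma}

\begin{proof}
Write $e_k\circ Y_t=e^{i\Phi}$. Then $\nabla\Phi=\Lambda k$ has length comparable to $|k|$, and
\[
(\pa_t+u\cdot\nabla)\Phi=0,\qquad(\pa_t+u\cdot\nabla)\nabla\Phi=-(\nabla u)^{\mathsf T}\nabla\Phi .
\]
Hence $(\pa_t+u\cdot\nabla)[f(t,x,\nabla\Phi)]=(Df)(t,x,\nabla\Phi)$ for every symbol $f$.

We need two facts about amplitudes $f(x)$ in a bounded subset of $C^\infty$. First, since composition with $Y_t$ is bounded on Sobolev spaces,
\begin{equation}\label{osc1}
\|fe^{i\Phi}\|_{H^{-m}}\le C|k|^{-m},\qquad m=1,2 .
\end{equation}
Second, $-\Delta(|\nabla\Phi|^{-2}fe^{i\Phi})=fe^{i\Phi}+|k|^{-1}f_1e^{i\Phi}$ with $f_1$ bounded in $C^\infty$. We convolve this identity with $\nabla W$ and use \eqref{osc1} to obtain
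\begin{equation}\label{osc2}
\nabla W\star(fe^{i\Phi})=i\frac{\nabla\Phi}{|\nabla\Phi|^2}fe^{i\Phi}+O_{L^2}(|k|^{-2}).
\end{equation}

Now set $\tilde r=b\rho\sigma e^{i\Phi}$ and $\tilde w=-ib\beta e^{i\Phi}$, with $\sigma$ and $\beta$ evaluated at $\xi=\nabla\Phi$. The initial value of $(\tilde r,\tilde w)$ is $(ae_k,0)$. Since $b$ is transported by $u$, the equations \eqref{rays} give
\[
\begin{aligned}
\pa_t\tilde r+\nabla\cdot(\tilde ru+\rho\tilde w)&=-ie^{i\Phi}\,\nabla\cdot\big(\rho b\,\beta(t,x,\nabla\Phi)\big),\\
\pa_t\tilde w+u\cdot\nabla\tilde w+(\nabla u+\lambda)\tilde w&=-i\frac{\nabla\Phi}{|\nabla\Phi|^2}\,\tilde r .
\end{aligned}
\]
The amplitude $|k|\beta(t,x,\nabla\Phi)$ is bounded in $C^\infty$. By \eqref{osc1}, the first right-hand side is $O(|k|^{-2})$ in $H^{-1}$. By \eqref{osc2}, the second is $-\nabla W\star\tilde r+O_{L^2}(|k|^{-2})$. The convolutions with $\psi$ in \eqref{lin} are $O_{L^2}(|k|^{-2})$, again by \eqref{osc1}.

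Thus $(\tilde r,\tilde w)$ solves \eqref{lin} up to an error $O(|k|^{-2})$ in $\mx^0$. By Duhamel's formula it is within $C|k|^{-2}$ of $\mU_{t,0}(ae_k,0)$ in $\mx^0$. We apply $J$ and use \eqref{osc2} once more.
\end{proof}

\begin{proposition}\label{prop_cov}
The covariance $\mathcal C_t(x,x')=\E[z(t,x)\otimes z(t,x')]$ satisfies
\[
\|\mathcal C_t\|_{L^2(\T\times\T)}\le\frac CN,\qquad\int_{\T}\Big|\mathcal C_t(x,x)-\frac\kappa\rho\av{\zeta\otimes\zeta}\Big|\,dx\le C\,\frac{\log\log N}N .
\]
\end{proposition}

\begin{proof}
The covariance operator of $\sqrt N\nu_0$ is $\Sigma f=\rho_0f-\rho_0\int\rho_0f$. Thus $N\mathcal C_t$ is the kernel of $A_tQ\Sigma QA_t^*$. This operator has order $-2$, so \eqref{HS} gives the first bound.

Expanding in Fourier series, we have on the diagonal
\[
N\mathcal C_t(x,x)=\sum_{|k|\le K}A_te_k\otimes\overline{A_tQ(\rho_0e_k)}-(A_tQ\rho_0)^{\otimes2}.
\]
The last term and the term $k=0$ are bounded in $L^1$. Moreover,
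\[
\|A_te_k\|_{L^2}\le\frac C{|k|},\qquad\|A_t(1-Q)(\rho_0e_k)\|_{L^2}\le\frac CK,\qquad\sum_{0<|k|\le K}\frac1{K|k|}\le C,
\]
so $Q$ can be removed from the sum at the cost of $O_{L^1}(1)$. We apply Lemma \ref{lem_wkb} with $a=1$ and with $a=\rho_0$. Since $\sum_{k\ne0}|k|^{-3}<\infty$, we get
\[
N\mathcal C_t(x,x)=\frac1{\rho_0\circ Y_t}\sum_{0<|k|\le K}(\zeta\otimes\zeta)(t,x,\Lambda k)+O_{L^1}(1).
\]
Let $f$ be smooth and homogeneous of degree $-2$. Comparing the sum with an integral and substituting $\xi=\Lambda k$, we find
\begin{equation}\label{lattice}
\sum_{0<|k|\le K}f(\Lambda k)=\frac1{4\pi^2\det\Lambda}\int_{1<|\xi|<K}f(\xi)\,d\xi+O(1)=\frac{\log K}{2\pi\det\Lambda}\av{f}+O(1).
\end{equation}
For $f=\zeta\otimes\zeta$ the error is uniform in $(t,x)$. The second bound now follows from \eqref{jac} and
\begin{equation}\label{logK}
\frac{\log K}{2\pi N}=\kappa-\frac{\log\log N}{\pi N}.\qedhere
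\end{equation}
\end{proof}

\section{From Newton to the corrected Euler system}\label{sec4}

\subsection{The corrected modulated energy}
Let $\Omega_N$ be the event of Lemma \ref{lem_sup} for $L_t=A_t$. Since $r=\nabla\cdot E$, on $\Omega_N$ we have
\begin{equation}\label{good}
\|z\|_{L^\infty}\le C\frac{\log N}{\sqrt N},\qquad\|\nabla z\|_{L^\infty}+\|r\|_{L^\infty}\le\frac C{(\log N)^{3/2}}\qquad\text{for all }t\in[0,T].
\end{equation}
On the complement we only use $\|z\|_{L^\infty}\le CN$ and the following consequence of Lemma \ref{lem_H}:
\begin{equation}\label{bad}
\E\big[\mathbf 1_{\Omega_N^c}(H_N+N^2)\big]\le CN^{-5}.
\end{equation}
The next estimate says that the corrector carries almost all of the excess energy.

\begin{proposition}\label{prop_key}
Let $\widehat H_N=\sup_{[0,T]}\mh(t|\rho+r,u+w)$. Then
\[
\E\big[\mathbf 1_{\Omega_N}\widehat H_N\big]\le C\,\frac{\log\log N}N .
\]
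\end{proposition}

\begin{proof}
On $\Omega_N$ and for large $N$, the pair $(\mu,U)=(\rho+r,u+w)$ satisfies the assumptions of Proposition \ref{prop_stab} with
\[
g_1=rw,\qquad g_2=w\cdot\nabla w-\psi\star(rw)+w\,\psi\star r .
\]
By \eqref{good}, $\|g_1\|_{L^\infty}^2+\|g_2\|_{L^\infty}^2\le C/(N\log N)$. Since $w(0)=0$, the modulated kinetic energy vanishes initially. Therefore, on $\Omega_N$,
\[
\widehat H_N\le C\mf_0+\frac CN,\qquad\mf_0:=F\big(\rho^N(0)|\rho_0+Q\nu_0\big)+\frac\kappa2+\frac{C_0}N .
\]
Expanding the quadratic form gives
\[
F\big(\rho^N(0)|\rho_0+Q\nu_0\big)=F\big(\rho^N(0)|\rho_0\big)-\frac12\sum_{0<|k|\le K}\frac{|\hat\nu_0(k)|^2}{|k|^2}.
\]
We have $\E|\hat\nu_0(k)|^2=(1-|\hat\rho_0(k)|^2)/N$. By Lemma \ref{lem_H}, \eqref{lattice} and \eqref{logK},
\[
\E\mf_0=\frac\kappa2-\frac{\log K}{4\pi N}+O\Big(\frac1N\Big)=\frac{\log\log N}{2\pi N}+O\Big(\frac1N\Big).
\]
Finally $|\mf_0|\le H_N+C\log N$, so by \eqref{bad} the contribution of $\Omega_N^c$ to $\E\mf_0$ is negligible.
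\end{proof}

\subsection{Proof of Theorem \ref{thm1}: the local Gaussian law}
Fix $t$. Put $X_i=X_t(y_i)$ and $\omega_i=\kappa^{-1/2}w(t,X_i)$. The $X_i$ are independent with density $\rho(t)$. On $\Omega_N$, Lemma \ref{lem_H} and \eqref{good} give
\[
\sumi|v_i-u(x_i)-w(X_i)|^2\le4\widehat H_N+\frac{CH_N}{(\log N)^3}.
\]
On $\Omega_N^c$ the left-hand side is at most $C(H_N+N^2)$. By Proposition \ref{prop_key}, Lemma \ref{lem_H} and \eqref{bad},
\[
\E\,\sumi\Big(|x_i-X_i|^2+\big|\kappa^{-1/2}(v_i-u(x_i))-\omega_i\big|^2\Big)\le C\,\frac{\log\log N}{\log N}.
\]
It therefore suffices to prove the theorem for $\pi^N=\frac1N\sum_i\delta_{(X_i,\omega_i)}$.

Let $\Gamma(x,y)$ be the first two components of the kernel of $A_tQ$, centred in $y$ with respect to $\rho_0$. Then
\[
\omega_i=\frac1{N\sqrt\kappa}\sum_{j=1}^N\Gamma(X_i,y_j).
\]
By Lemma \ref{lem_sup}, each term of this sum, including the prefactor, is bounded by $CK/\sqrt N=C(\log N)^{-2}$.

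We condition on $(y_1,y_2)$. Up to the negligible terms $j=1,2$, the vector $(\omega_1,\omega_2)$ is a sum of independent, centred and uniformly small vectors. Its covariance has blocks
\[
\Big(1-\frac2N\Big)\kappa^{-1}\mathcal C^w_t(X_a,X_b),\qquad a,b\in\{1,2\},
\]
where $\mathcal C^w_t$ is the covariance of $w$. Since $\rho(t)$ is bounded, Proposition \ref{prop_cov} shows that the diagonal blocks converge in mean to $(P/\rho)(t,X_a)$. It also shows that the off-diagonal blocks converge in mean to zero.

We expand the conditional characteristic function to second order, as in Lindeberg's theorem. It follows that $((X_1,\omega_1),(X_2,\omega_2))$ converges in law to $\pi\otimes\pi$, where $\pi=\rho(t,x)\,dx\,G_t(x,dc)$. By exchangeability, $\pi^N\to\pi$ weakly in probability \cite[Proposition 2.2]{Sz}.

The same decomposition gives $\E|\omega_1|^2\to\int\operatorname{tr}P\,dx=\int|c|^2d\pi$. Hence $|\omega_1|^2$ is uniformly integrable, that is,
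\[
\lim_{R\to\infty}\sup_N\E\int_{|c|>R}|c|^2\,d\pi^N=0 .
\]
Together with weak convergence in probability, this yields $\E\,d_2^2(\pi^N,\pi)\to0$. \qed

\subsection{Proof of Theorem \ref{thm2}: the stress tensor}
We first derive the balance laws. Put $\nu^N=\rho^N-\rho$ and $j^N=p^N+u\nu^N$, so that $\rho u+j^N$ is the empirical momentum. Define
\[
\langle\mr^N,\varphi\rangle=\iint\psi(x-y)\big(\varphi(x)-\varphi(y)\big)\cdot j^N(dy)\,\nu^N(dx).
\]

\begin{lemma}\label{lem_duh}
We have $|\langle\ms^N,\varphi\rangle|+|\langle\mr^N,\varphi\rangle|\le CH_N\|\varphi\|_{W^{1,\infty}}$. Moreover, in $\mx^{-3}$,
\begin{equation}\label{duh}
\Big(\nu^N,\frac{p^N}\rho\Big)(t)=\mU_{t,0}(\nu_0,0)+\int_0^t\mU_{t,\tau}\Big(0,\frac{\ms^N+\mr^N}\rho(\tau)\Big)\,d\tau .
\end{equation}
\end{lemma}

\begin{proof}
The measures $P^N$ and $p^N$ have total variation at most $CH_N$ and $CH_N^{1/2}$. The bound then follows from \eqref{Fbounds} and \eqref{lip}.

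We have $\pa_t\nu^N+\nabla\cdot j^N=0$, and
\[
\sumi v_i\otimes v_i\,\delta_{x_i}=\rho^Nu\otimes u+u\otimes p^N+p^N\otimes u+P^N .
\]
We subtract the equation for $\rho u$ from the equation for the empirical momentum. This gives
\[
\begin{aligned}
&\pa_tj^N+\nabla\cdot\big(\nu^Nu\otimes u+u\otimes p^N+p^N\otimes u\big)\\
&\qquad=\nu^N\big(-\lambda u-\nabla V-\nabla W\star\rho+\psi\star(\rho u)\big)-\lambda p^N\\
&\qquad\quad+\rho\big(-\nabla W\star\nu^N+\psi\star j^N-u\,\psi\star\nu^N\big)+\ms^N+\mr^N .
\end{aligned}
\]
By the two continuity equations, the left-hand side equals
\[
\nu^N(\pa_tu+u\cdot\nabla u)+\rho\,(\pa_t+u\cdot\nabla+\nabla u)\frac{p^N}\rho .
\]
The first term cancels with the first term on the right, by \eqref{euler}. Thus $(\nu^N,p^N/\rho)$ solves \eqref{lin} with $g=(\ms^N+\mr^N)/\rho$. This source is bounded in $H^{-3}$, and \eqref{duh} is Duhamel's formula.
\end{proof}

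Let $E^N=-\nabla W\star\nu^N$ and $Z^N=(p^N/\rho,E^N)$. The next lemma shows that the remainder $Z^N-z$ is almost orthogonal to the corrector.

\begin{lemma}\label{lem_cross}
For every smooth $4\times4$ matrix field $\Theta$,
\begin{gather}
\E\big|\langle Z^N-z,\Theta z\rangle\big|\le\frac CN,\label{cross}\\
\E\Big|\int_{\T}z\cdot\Theta z\,dx-\kappa\int_{\T}\frac1\rho\av{\zeta\cdot\Theta\zeta}\,dx\Big|\le C\,\frac{\log\log N}N.\label{main}
\end{gather}
\end{lemma}

\begin{proof}
The operator $L=A_t^*\Theta A_t$ has order $-2$, and $\int z\cdot\Theta z\,dx=\langle Q\nu_0,LQ\nu_0\rangle$. Proposition \ref{prop_cov} gives the mean of this quantity and Lemma \ref{lem_quad} bounds its variance. This proves \eqref{main}.

Applying $J$ to \eqref{duh}, we obtain
\[
\langle Z^N-z,\Theta z\rangle=\langle(1-Q)\nu_0,LQ\nu_0\rangle+\int_0^t\big\langle(\ms^N+\mr^N)(\tau),\,R_{t,\tau}^*\Theta A_tQ\nu_0\big\rangle\,d\tau .
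\]
The first term is controlled by Lemma \ref{lem_quad}. For fixed $t$ and $\tau$ the operator $R_{t,\tau}^*\Theta A_t$ has order $-1$. Lemma \ref{lem_sup}, applied to this constant family, gives
\[
\E\|R_{t,\tau}^*\Theta A_tQ\nu_0\|_{W^{1,\infty}}^2\le C(\log N)^{-3}.
\]
By Lemmas \ref{lem_duh} and \ref{lem_H} and the Cauchy--Schwarz inequality, the integral has mean absolute value at most $C\kappa(\log N)^{-3/2}\le C/N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
By \eqref{bad} and Lemma \ref{lem_duh}, it is enough to estimate the expectations on $\Omega_N$. We may assume that $\Xi$ is symmetric.

We start with the kinetic stress. With $c_i=v_i-u(x_i)-w(x_i)$ we have the identity
\[
\int_{\T}\Xi:dP^N=\int_{\T}\rho\,w\cdot\Xi w\,dx+\sumi c_i\cdot\Xi(x_i)c_i+2\Big\langle\frac{p^N}\rho-w,\,\rho\,\Xi w\Big\rangle-\int_{\T}w\cdot\Xi w\,d\nu^N .
\]
By \eqref{main}, the first term equals $\kappa\int\Xi:P\,dx$ up to the stated error. The second is at most $C\widehat H_N$, and Proposition \ref{prop_key} applies. The third is controlled by \eqref{cross}. By \eqref{lip} and \eqref{good}, the last is at most $C(N\log N)^{-1/2}H_N^{1/2}$, whose expectation is $O(1/N)$. This proves the estimate for $P^N$.

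For the electric stress, let $\mt(a,b)=\frac12(a\otimes b+b\otimes a-(a\cdot b)I)$. If $f$ is bounded with mean zero, then $\nabla\cdot\mt(\nabla W\star f,\nabla W\star f)=-f\,\nabla W\star f$. Hence
\begin{equation}\label{maxwell}
B(\varphi;f)=\int_{\T}\nabla\varphi:\mt(\nabla W\star f,\nabla W\star f)\,dx .
\end{equation}
By mollification, the polarized form of this identity also holds when one argument is smooth and the other is a measure of mean zero. Therefore
\[
B(\varphi;\nu^N)=\int_{\T}\nabla\varphi:\mt(E,E)\,dx+B(\varphi;\nu^N-r)+2\int_{\T}\nabla\varphi:\mt(E^N-E,E)\,dx .
\]
By \eqref{Fbounds} with $\mu=\rho+r$, the second term is at most $C\widehat H_N$. The third is controlled by \eqref{cross}. By \eqref{main}, the first equals
\[
\kappa\int_{\T}\nabla\varphi:\rho\av{\sigma^2\big(\xi\otimes\xi-\tfrac12I\big)}\,dx
\]
up to the stated error. In view of \eqref{stress} and \eqref{closure}, this completes the proof.
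\end{proof}

\subsection{Proof of Theorem \ref{thm3}: the first correction}
We first show that the alignment remainder is negligible. By Lemma \ref{lem_duh},
\[
\|\nu^N\|_{H^{-4}}+\|j^N\|_{H^{-4}}\le C\|\nu_0\|_{H^{-4}}+CH_N .
\]
The kernel defining $\mr^N$ is smooth. Hence, for every smooth $\varphi$,
\begin{equation}\label{Rsmall}
\E|\langle\mr^N,\varphi\rangle|\le C\,\E\big(\|\nu_0\|_{H^{-4}}^2+H_N^2\big)\le\frac CN .
\end{equation}

We subtract Duhamel's formula for $\kappa(\rho_1,u_1)$ from \eqref{duh} and obtain
\[
\Big(\nu^N-r^N-\kappa\rho_1,\ \frac{p^N}\rho-w^N-\kappa u_1\Big)(t)=\int_0^t\mU_{t,\tau}\Big(0,\frac{\ms^N+\kappa\nabla\cdot\Pi+\mr^N}\rho(\tau)\Big)\,d\tau .
\]
We test this identity against $(\chi,0)$ and against $(0,\rho\varphi)$. In each case the right-hand side becomes
\[
\int_0^t\langle(\ms^N+\kappa\nabla\cdot\Pi+\mr^N)(\tau),\varphi_\tau\rangle\,d\tau,
\]
where the deterministic vector fields $\varphi_\tau$ are obtained from $\mU_{t,\tau}^*$ and are bounded in $C^\infty$. Theorem \ref{thm2} and \eqref{Rsmall} now give \eqref{exp1}.

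To prove \eqref{exp2}, put $a_i=v_i-u(x_i)$. By exchangeability and Taylor's formula at $v=u(x_i)$,
\[
\E\Psi(x_1,v_1)=\E\Big[\int\Psi\,d\rho^N+\int\nabla_v\Psi\cdot dp^N+\frac12\int\nabla_v^2\Psi:dP^N\Big]+O\Big(\E\big[|a_1|^2\min(|a_1|,1)\big]\Big).
\]
Since $r^N$ and $w^N$ are centred, the three integrals are given by \eqref{exp1} and Theorem \ref{thm2}. By Theorem \ref{thm1}, the variables $\kappa^{-1}|a_1|^2$ are uniformly integrable. Hence the remainder is $o(\kappa)$. \qed

\appendix

\section{The modulated potential energy on the torus}\label{app}

We prove Lemma \ref{lem_F}. Following \cite{LS,Se}, we smear each charge on a disc whose radius is adapted to the nearest neighbour.

For $0<\eta\le1/4$, let $W_\eta$ be the average of $W$ over discs of radius $\eta$. Comparing Laplacians and means shows that
\[
W_\eta=W-f_\eta+\frac{\eta^2}8,\qquad f_\eta(x)=\frac1{2\pi}\Big(\log\frac\eta{|x|}-\frac12+\frac{|x|^2}{2\eta^2}\Big)\mathbf 1_{|x|<\eta}.
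\]
We have $f_\eta\ge0$, $\int f_\eta=\eta^2/8$ and $|\nabla f_\eta(x)|\le(2\pi|x|)^{-1}$.

Let $\eta_*=1/(4\sqrt N)$. Given radii $\eta_i\le\eta_*$, let $D_i$ be the disc of centre $x_i$ and radius $\eta_i$, and set
\[
\nu=\rho^N-\mu,\qquad h=W\star\nu,\qquad\bar\nu=\sumi\frac{\mathbf 1_{D_i}}{|D_i|}-\mu,\qquad\bar h=W\star\bar\nu .
\]

\emph{Energy of the smeared charges.}
A uniform unit charge on $D_i$ has self-interaction $\frac1{2\pi}\log\frac1{\eta_i}+O(1)$. The interaction between two such charges is at most $W(x_i-x_j)-f_{\eta_j}(x_i-x_j)+C/N$. Smearing changes the interaction of a charge with $\mu$ by $O(M/N)$. Hence
\begin{equation}\label{smear}
\|\nabla\bar h\|_{L^2}^2+\frac1{N^2}\sum_{i\ne j}f_{\eta_j}(x_i-x_j)\le2F+\frac1{2\pi N^2}\sum_{i=1}^N\log\frac1{\eta_i}+\frac CN .
\end{equation}
Taking $\eta_i=\eta_*$ for all $i$ gives
\begin{equation}\label{pairs}
0\le\frac1{N^2}\sum_{i\ne j}f_{\eta_*}(x_i-x_j)\le2F+\kappa+\frac CN .
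\end{equation}
From now on we take $\eta_i=\frac14\min(\eta_*,\min_{j\ne i}|x_i-x_j|)$. The discs are then disjoint, and
\[
\log\frac1{\eta_i}\le\log\frac4{\eta_*}+\frac12+2\pi\sum_{j\ne i}f_{\eta_*}(x_i-x_j).
\]
Inserting this in \eqref{smear} and using \eqref{pairs}, we get $\|\nabla\bar h\|_{L^2}^2\le4F+2\kappa+C/N$. For $C_0$ large enough, it follows that
\begin{equation}\label{hbar}
\mf\ge\frac1N,\qquad\|\nabla\bar h\|_{L^2}^2\le4\mf .
\end{equation}
The difference
\begin{equation}\label{diff}
\nabla h-\nabla\bar h=\sumi\nabla f_{\eta_i}(\cdot-x_i)
\end{equation}
has $L^1$ norm at most $\eta_*$. This proves the first bound in \eqref{Fbounds}.

\emph{The commutator.}
By \eqref{maxwell} and \eqref{hbar}, $|B(\varphi;\bar\nu)|\le C\|\nabla\varphi\|_{L^\infty}\mf$. It remains to compare $B(\varphi;\bar\nu)=\int\varphi\cdot\nabla\bar h\,\bar\nu\,dx$ with $B(\varphi;\nu)$.

Let $h_i=h-\frac1NW(\cdot-x_i)$. On $D_i$ we have $\nabla\bar h=\nabla h_i+\frac1N\nabla W_{\eta_i}(\cdot-x_i)$, and the last term has zero average on $D_i$. Since $D_i$ contains no other particle,
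\[
\frac1{|D_i|}\int_{D_i}\nabla\bar h\,dx=\nabla h_i(x_i)+\int_{\T}\nabla f_{\eta_i}(x_i-y)\mu(y)\,dy .
\]
Together with \eqref{Bform} and \eqref{diff}, this gives
\[
\begin{aligned}
B(\varphi;\bar\nu)-B(\varphi;\nu)={}&\sumi\frac1{|D_i|}\int_{D_i}\big(\varphi-\varphi(x_i)\big)\cdot\nabla\bar h\,dx\\
&+\sumi\int_{\T}\big(\varphi(x_i)-\varphi(y)\big)\cdot\nabla f_{\eta_i}(x_i-y)\mu(y)\,dy .
\end{aligned}
\]
As the discs are disjoint, the first sum is bounded by
\[
\frac{C\|\nabla\varphi\|_{L^\infty}}N\sum_{i=1}^N\|\nabla\bar h\|_{L^2(D_i)}\le\frac{C\|\nabla\varphi\|_{L^\infty}}{\sqrt N}\|\nabla\bar h\|_{L^2}.
\]
The second sum is bounded by $CM\|\nabla\varphi\|_{L^\infty}\eta_*^2$. By \eqref{hbar}, both are at most $C\|\nabla\varphi\|_{L^\infty}\mf$. This proves the second bound in \eqref{Fbounds}. \qed

\end{document}
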